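\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\esssup}{ess\,sup}

\begin{document}

\title[Jacobians, Rank and Differentiability in a Null Set]{Differentiability in Compact Null Sets of Lipschitz Maps with Continuous Jacobian or Low Rank}
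\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n>1$ we construct a compact Lebesgue null set in $\R^n$ which contains a point of differentiability of every Lipschitz map $\R^n\to\R^n$ with continuous Jacobian determinant. It also contains a point of metric differentiability of every Lipschitz map from $\R^n$ to a metric space whose image is $\mathcal H^n$ null. Each statement extends the theorem of Preiss and Speight on maps into $\R^{n-1}$. For maps of rank at most $m$, the set can have Minkowski dimension arbitrarily close to $m$, and equal to $m$ if $m\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Rademacher's theorem survives for very general targets. A Lipschitz map on $\R^n$ is almost everywhere Fr\'echet differentiable if its target is a Banach space with the Radon--Nikod\'ym property \cite[Chapter 6]{BL}, and almost everywhere Pansu differentiable if its target is a Carnot group \cite{Pan}. Kirchheim \cite{Kir} proved that a Lipschitz map $f$ into any metric space $Y$ is \emph{metrically differentiable} at almost every $x$. This means that, for some seminorm $p$,
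\[d_Y(f(x+v),f(x+w))=p(v-w)+o(|v|+|w|).\]
In each setting one can ask for a converse: is every Lebesgue null set contained in the exceptional set of some map?

For maps $\R^n\to\R^m$ the answer depends on the dimensions. The converse holds for $m=n=1$ by work of Zahorski \cite{Zah}, and for all $m\ge n$ by results announced by Alberti, Cs\"ornyei and Preiss \cite{ACP} and by Cs\"ornyei and Jones \cite{CJ}. Preiss \cite{Pre} found that it fails for $m=1<n$. Preiss and Speight \cite{PS} proved that it fails whenever $m<n$, by constructing a dense $G_\delta$ null set in which every Lipschitz map $\R^n\to\R^{n-1}$ has a point of differentiability.

We show that this failure does not require a small target. Control of the Jacobian is enough.

\begin{theorem}\label{thmnull}
For every $n>1$ there is a compact Lebesgue null set $N\subset\R^n$ with the following properties.
\begin{enumerate}[(1)]
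\item If $f\colon\R^n\to\R^n$ is Lipschitz and $\det f'$ agrees almost everywhere with a continuous function, then $f$ is differentiable at a point of $N$.
\item If $f$ is a Lipschitz map of $\R^n$ into a metric space and $\mathcal H^n(f(\R^n))=0$, then $f$ is metrically differentiable at a point of $N$. If the target is a Banach space with the Radon--Nikod\'ym property, then $f$ is Fr\'echet differentiable at a point of $N$.
\end{enumerate}
\end{theorem}

The theorem of \cite{PS} is the special case of (1) in which one component of $f$ vanishes, and the special case of (2) in which the target is $\R^{n-1}$. By (1), the converse to Rademacher's theorem fails for volume preserving bilipschitz maps of $\R^n$, although it holds for general maps between the same spaces.

The size of such sets has also been studied. For real valued functions, Dor\'e and Maleva \cite{DM1,DM2} obtained compact sets of Hausdorff dimension one, and Dymond and Maleva \cite{DyM} obtained Minkowski dimension one. Null sets for maps into $\R^2$ were announced in \cite{DM3}. For maps into $\R^m$, the final remark of \cite{PS} gives dense sets of Hausdorff dimension arbitrarily close to $m$. Our full result contains these statements, and its second part makes no assumption on the Lipschitz map.

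We say a Lipschitz map $f\colon\R^n\to Y$ has \emph{rank at most $m$} if, for every Lipschitz $\phi\colon Y\to\R^{m+1}$, the derivative of $\phi\circ f$ has rank at most $m$ almost everywhere. This is so if the kernel of the derivative, or of the seminorm $p$, has codimension at most $m$ almost everywhere. We say $g\in L^\infty(\R^n)$ has a \emph{mean value at $x$} if $g(x+r\,\cdot)$ converges weak$^*$ to a constant as $r\downarrow0$.

\begin{theorem}\label{thmmain}
Let $1\le m<n$, and suppose that either $s>m$ or $s=m\le2$. There is a compact set $N\subset\R^n$ of upper Minkowski dimension at most $s$ with the following properties.
\begin{enumerate}[(1)]
\item Every Lipschitz map of rank at most $m$ from $\R^n$ to a metric space is metrically differentiable at a point of $N$. If the target is a Banach space with the Radon--Nikod\'ym property, the map is Fr\'echet differentiable at a point of $N$.
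\item For every $d$ and every Lipschitz $f\colon\R^n\to\R^d$ there is $x\in N$ such that $f$ is differentiable at $x$ if and only if all minors of $f'$ of order $m+1$ have a mean value at $x$. If $f$ is not differentiable at this point, then
\[f(x+v)=f(x)+Gv+\gamma(v)+o(|v|),\]
where $G$ is linear, and the Lipschitz map $\gamma$ is invariant under translations along an $m$ dimensional subspace and takes values in a $d-m$ dimensional subspace.
\end{enumerate}
\end{theorem}

Part (1) applies to all Lipschitz maps into spaces of topological dimension at most $m$, and it yields Pansu differentiability of maps into suitable Carnot groups (Corollaries \ref{cordim} and \ref{corcarnot}). The converse to Rademacher's theorem in $\R^m$ rules out $s<m$ (Remark \ref{finrem}). We do not treat $s=m\ge3$. The announced results of \cite{ACP,CJ} are used only to discuss sharpness.

We now outline the proof. Its general plan comes from Preiss and Speight and from Lindenstrauss, Preiss and Ti\v ser \cite[Chapter 13]{LPT}. One maximizes a function of the derivative along $m$ dimensional planes, penalized by a regularity defect, and tests maximality by integrating over nearby planes. Averaging these planes against a singular doubling measure is the idea of \cite{PS}. For $s=m\le2$ we deform the planes instead, following the idea used to avoid porous sets in \cite[Chapter 10]{LPT}. Compactness comes from an increasing family of sets, as in \cite{DM1,DyM}; ours are the sublevel sets of a cost function (Definition \ref{defcost}).

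Two steps of \cite{PS} are unavailable here. First, that proof adds a linear map to $f$ to make its derivative nondegenerate, and this would destroy our hypotheses. We maximize a minor of the derivative instead. This keeps the rank from dropping, and the integral of a minor depends only on boundary values. Second, that proof relies on uniform convexity of the Hilbert--Schmidt norm. We localize the derivative by slices (Lemma \ref{slices}), a device used for real valued functions in \cite{LP}, and pay for each regularity penalty with a small convex reward which vanishes on the slice (Proposition \ref{compare}).

At the resulting point $f$ is regular along an $m$ dimensional plane, and a nondegenerate linear projection of $f$ is differentiable (Proposition \ref{projection}). Weak continuity of minors then determines the rest of $f$.

From now on $n$, $m$ and $s$ are as in Theorem \ref{thmmain}. We call $s>m$ the \emph{doubling case} and $s=m\le2$ the \emph{endpoint case}.

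\section{Measures and Charts}

We identify $\R^m$ with $\R^m\times\{0\}\subset\R^n$ and write $Q=[0,1)^n$. A \emph{triadic cube} is a set $3^{-l}(a+Q)$ with $a\in\Z^n$ and $l\ge0$. For linear maps, $\|\cdot\|$ is the operator norm, while $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product.

In the endpoint case let $\nu$ be Lebesgue measure on the subspace $\R^m$. In the doubling case choose $0<p<1/3$ so small that
\[H=-2p\log_3p-(1-2p)\log_3(1-2p)\quad\text{satisfies}\quad m+(n-m)H<s.\]
Let $\mu$ be the $1$-periodic measure on $\R$ whose restriction to $[0,1)$ makes the ternary digits independent with distribution $(p,1-2p,p)$; this example goes back to Kahane \cite{Kah}. Put $\nu=\mathcal L^m\times\mu^{n-m}$.

In both cases $\nu(Q)=1$ and $\nu$ is invariant under translations from $\R^m$. The normalized restriction of $\nu$ to a triadic cube of positive measure is a homothetic copy of $\nu|_Q$.

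\begin{lemma}\label{measure}
For each integer $q\ge1$ there is a compact $F_q\subset[-q,q]^n$ such that $\nu([-q,q]^n\setminus F_q)\le1/q$ and, for all $l\ge0$, $F_q$ meets at most $C_q3^{sl}$ triadic cubes of side $3^{-l}$. In the doubling case $\nu$ is doubling and $\nu(\partial Q)=0$.
\end{lemma}

\begin{proof}
In the endpoint case take $F_q=[-q,q]^m$. In the doubling case let $Q_l(z)$ be the triadic cube of side $3^{-l}$ containing $z$. By the strong law of large numbers, $\inf_l3^{sl}\nu(Q_l(z))>0$ for $\nu$ almost every $z$. Take for $F_q$ a compact set of sufficiently large measure on which this infimum is bounded away from zero.

The digits $0$ and $2$ have equal weight, so the $\mu$ measures of adjacent triadic intervals of equal length have ratio at most $(1-2p)/p$. Hence $\mu$, and so $\nu$, is doubling. Finally, $\mu$ has no atoms.
\end{proof}

Let $\cT$ be the set of $T\in L(\R^m,\R^n)$ with rational entries whose Hilbert--Schmidt distance from the inclusion is less than $1/2$. For $T\in\cT$ define $B_T(u,u')=Tu+(0,u')$ on $\R^m\times\R^{n-m}$. Then $\frac12|z|\le|B_Tz|\le\frac32|z|$.

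\begin{definition}
A \emph{chart} with \emph{direction} $T\in\cT$ and \emph{scale} $r\in\{3^{-1},3^{-2},\dots\}$ is a map $Az=a+rB_Tz$ with $a\in\Q^n$. Charts $A_lz=a_l+r_lB_Tz$ with a common direction \emph{approach} $x$ if $r_l\to0$, $a_l\in r_l\Z^n$ and $|a_l-x|=O(r_l)$.

A Borel set $\Sigma\subset\R^n\times\cT$ is \emph{negligible} if $\nu\{z\in Q:(Az,T)\in\Sigma\}=0$ for every $T\in\cT$ and every chart $A$ with direction $T$.
\end{definition}

Countable unions of negligible sets are negligible. Essential suprema of functions of $(x,T)$ always refer to this notion. Differentiation along triadic cubes and the self-similarity of $\nu$ give the following fact.

\begin{lemma}\label{density}
If a Borel set $\Sigma$ is not negligible, there are charts $A_l$, with a common direction $T$ and scales tending to zero, such that $\nu\{z\in Q:(A_lz,T)\in\Sigma\}\to1$.
\end{lemma}

\section{Definition of the Compact Null Set}

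Enumerate $\cT$. Let $H_q$ be the union of the sets $b+B_TF_q$, where $T$ is among the first $q$ elements of $\cT$, $b\in\frac1{q!}\Z^n$ and $|b|\le q+n$. Choose $\omega_q\ge q$ so large that $H_q\subset B(0,\omega_q-n)$ and, for each $l\ge0$, $H_q$ is covered by at most $\omega_q3^{sl}$ balls of radius $3^{-l}$. Let $[x]_k\in3^{-k}\Z^n$ be obtained by rounding down the coordinates of $x$.

\begin{definition}\label{defcost}
For integers $k,q\ge1$, a \emph{step of type $(k,q)$} leads from a point $x$ to any point of $[x]_k+3^{-k}H_q$. Its \emph{index} is $k$ and its \emph{price} is $\omega_q/\sqrt k$. The \emph{cost} $c(x)$ is the minimum of $1$ and the infimum of the total prices of finite chains of steps from $0$ to $x$. Let $N$ be the closure of $\{c<1\}$.
\end{definition}

Clearly $c(0)=0$. For $0<\lambda\le1$ the set $\{c<\lambda\}$ is a union of $\{0\}$ and countably many sets $a+3^{-k}H_q$, so $c$ is Borel.

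\begin{lemma}\label{minkowski}
The set $N$ is compact and has upper Minkowski dimension at most $s$.
\end{lemma}

\begin{proof}
Consider a chain from $0$ to $x$ of price less than $1$. A step of type $(k,q)$ has length at most $\omega_q3^{-k}$. Since $\sqrt k\,3^{-k}$ decreases, the steps of index at least $k$ have total length at most $\sqrt k\,3^{-k}$. In particular $N$ is bounded.

Fix $l\ge1$. Select those steps whose index is at most $l$ and is smaller than the index of every later step. Let their types, in order, be $(k_1,q_1),\dots,(k_t,q_t)$. Then $k_1<\dots<k_t\le l$ and $\sum_i\omega_{q_i}\le\sqrt l$. Thus $t\le\sqrt l$, and there are at most $(l^2+1)^{\sqrt l}$ possible sequences of types.

The $i$th selected step leads into a set $X_i=a_i+3^{-k_i}H_{q_i}$, where $a_i$ is its rounded starting point. Put $k_0=0$, $X_0=\{0\}$, $k_{t+1}=l$ and $a_{t+1}=[x]_l$. For $1\le i\le t+1$, consider the steps lying between the selected steps numbered $i-1$ and $i$, with the obvious meaning at the two ends. They all have index at least $k_i$, since otherwise the last one of least index would have been selected. Hence
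\[\dist(a_i,X_{i-1})\le(\sqrt l+\sqrt n)3^{-k_i}.\]
The set $X_{i-1}$ is covered by at most $\sqrt l\,3^{s(k_i-k_{i-1})}$ balls of radius $3^{-k_i}$. So, given the types and $X_{i-1}$, there are at most $Cl^n3^{s(k_i-k_{i-1})}$ choices of $a_i\in3^{-k_i}\Z^n$, where $C$ depends only on $n$. The number of possible values of $[x]_l$ is therefore at most
\[(l^2+1)^{\sqrt l}(Cl^n)^{\sqrt l+1}3^{sl}=3^{sl+o(l)}.\qedhere\]
\end{proof}

Intuitively, the next lemma says that most of a small chart near $x$ costs little more than $x$ does.

\begin{lemma}\label{cheap}
Let $T\in\cT$, $M\in\mathbb N$ and $\eta>0$. For all sufficiently small $r=3^{-k}$,
\[\int_{[-M,M]^n}\bigl(c(a+rB_Tz)-c(x)\bigr)_+\dd\nu(z)\le\eta\]
whenever $x\in\R^n$, $a\in\frac rM\Z^n$ and $|a-x|\le Mr$.
\end{lemma}

\begin{proof}
Take $q\ge\max\{M,2/\eta\}$ such that $T$ is among the first $q$ elements of $\cT$. Then $a+rB_TF_q\subset[x]_k+rH_q$. The integrand is thus at most $\omega_q/\sqrt k$ on $F_q$, and the complement of $F_q$ contributes at most $1/q$.
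\end{proof}

\section{Derivatives, Minors and Slices}

We now fix a Lipschitz map $f$ on $\R^n$, with no assumption on its rank. Rescaling the target, we assume $\Lip(f)\le1$. Let $Y_0$ consist of those $y=(y^\alpha)\in\ell^\infty$ for which $y^{2\alpha}=-y^{2\alpha-1}$ for all $\alpha$. It is isometric to $\ell^\infty$, and $\|y\|=\sup_\alpha y^\alpha$ on $Y_0$. Since the image of $f$ is separable, we may assume $f\colon\R^n\to Y$ in one of two settings.
\begin{itemize}
\item[(M)] For metric targets, $Y=Y_0$. Derivatives, and convergence in $L(\R^m,Y)$, are understood coordinatewise. An operator $Y\to\R^d$ is \emph{admissible} if its components are given by sequences from $\ell^1$.
\item[(R)] For Banach targets, $Y$ is a separable closed subspace of $Y_0$ with the Radon--Nikod\'ym property. Derivatives and convergence are understood in norm. Every bounded operator $Y\to\R^d$ is \emph{admissible}.
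\end{itemize}
Norm limits of admissible operators are admissible.

Let $f'(x;T)\in L(\R^m,Y)$ be the derivative at $0$ of $u\mapsto f(x+Tu)$, and let $\Omega\subset\R^n\times\cT$ be the Borel set where it exists. For any $x$ and $T\in\cT$ we have $(x+Tu,T)\in\Omega$ for almost every $u$, so the complement of $\Omega$ is negligible. On $\Omega$ we have $\|f'(x;T)\|\le3/2$. If $R$ is admissible then $(Rf)'(x;T)=Rf'(x;T)$, and $L\mapsto RL$ is continuous on bounded sets. In setting (M) these two facts follow from dominated convergence.

We use two classical properties of minors \cite[Chapter 8]{Dac}. The constant $1$ counts as the minor of order zero.

\begin{lemma}\label{minors}
Let $\Phi$ be a linear combination of minors, and let $g,g_l$ be Lipschitz maps from a Euclidean cube $C$ to $\R^d$.
\begin{enumerate}[(1)]
\item The integral $\int_C\Phi(g')$ depends only on the boundary values of $g$.
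\item If $g_l\to g$ uniformly and $\sup_l\Lip(g_l)<\infty$, then $\Phi(g_l')\to\Phi(g')$ weak$^*$ in $L^\infty(C)$.
\end{enumerate}
\end{lemma}

Suppose $g_l\colon\R^n\to\R^d$ have bounded Lipschitz constants. A \emph{blow-up} of $(g_l)$ at $x$ is a locally uniform limit of $(g_l(x+t_l\,\cdot)-g_l(x))/t_l$ for some $t_l\downarrow0$. Blow-ups of a single map are those of the constant sequence. By the Arzel\`a--Ascoli theorem, a Lipschitz map into $\R^d$ is differentiable at $x$ if all its blow-ups at $x$ equal one linear map.

\begin{lemma}\label{blowup}
Let $\Psi$ be a blow-up of $(g_l)$ at $x$ and suppose $G=\Psi'(y)$ exists. Let $T\in\cT$, $\eta>0$, and let $\Phi$ be a linear combination of minors of $d\times m$ matrices. Then there are charts $A_l$ with direction $T$ which approach $x$ and satisfy, for large $l$,
\[\left|\int_Q\Phi(g_l'(A_lz;T))\dd\nu(z)-\Phi(GT)\right|\le\eta.\]
\end{lemma}

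\begin{proof}
Given $\eps>0$, choose $\xi>0$ such that $|\Psi(y+v)-\Psi(y)-Gv|\le\eps\xi$ for $|v|\le3n\xi$. For large $l$ take a scale $r_l\in(\xi t_l/3,\xi t_l]$, and round $x+t_ly$ down to $a_l\in r_l\Z^n$. The resulting charts approach $x$, and for large $l$,
\[|g_l(A_lz)-g_l(a_l)-r_lGB_Tz|\le7\eps r_l\qquad(z\in\overline Q).\]
If $\eps$ is small enough, Lemma \ref{minors}(2) shows that the integral of $\Phi(g_l'(A_lz;T))$ over each section of $Q$ parallel to $\R^m$ is within $\eta$ of $\Phi(GT)$. Now integrate over the sections.
\end{proof}

A theorem of Phelps \cite{Phe} (see also \cite[Chapter 5]{BL}) says the following. If $C$ is a nonempty closed bounded convex set in a space with the Radon--Nikod\'ym property, then for a norm dense set of functionals $\ell$, the diameter of $\{v\in C:\ell(v)>\sup_C\ell-\xi\}$ tends to zero with $\xi$. A weaker conclusion, sufficient for metric differentiability, holds in setting (M).

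\begin{lemma}\label{slices}
Let $\mathcal K\subset L(\R^m,\R^n)\times L(\R^m,Y)\times\R$ be nonempty and bounded, and let $\eps>0$. There are an admissible $R\colon Y\to\R^m$ and $S\in L(\R^m,\R^n)$, of arbitrarily small norms, such that the following holds for all small $\xi>0$. Let $\mathcal K'$ consist of those $(T,L,e)\in\mathcal K$ at which $e+\tr(RL)+\langle S,T\rangle$ differs from its supremum over $\mathcal K$ by less than $\xi$. Then, for all $(T,L,e)$ and $(\widetilde T,\widetilde L,\widetilde e)$ in $\mathcal K'$:
\begin{enumerate}[(1)]
\item $|T-\widetilde T|\le\eps$, and $|L^\alpha-\widetilde L^\alpha|\le\eps$ for $\alpha\le1/\eps$. In setting (R) this holds for all $\alpha$.
\item For each $u\in\R^m$ there is $\alpha$, independent of the two triples, such that $\|Lu\|\le\widetilde L^\alpha u+\eps|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In setting (R) apply Phelps' theorem to the closed convex hull of $\mathcal K$. Take a functional close to $(T,L,e)\mapsto e$ and normalize its coefficient of $e$ to be $1$. For small $\xi$, both $T$ and $L$ vary by at most $\eps/3$ on $\mathcal K'$. This gives (1). For (2), choose $\alpha$ with $L^\alpha u\ge\|Lu\|-\eps|u|/3$ for one fixed triple in $\mathcal K'$.

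In setting (M), suppose $\|L\|\le C$ on $\mathcal K$ and let $(u_a)$ be a finite $\eps/(8C)$-net in the unit sphere of $\R^m$. Fix a small $t>0$. We can choose coordinates $\alpha_a$ so that
\[\Xi=e+t\sum_a\|Lu_a\|\quad\text{and}\quad\Xi_1=e+t\sum_aL^{\alpha_a}u_a\]
satisfy $\sup_{\mathcal K}\Xi_1>\sup_{\mathcal K}\Xi-t\eps/4$. Wherever $\Xi_1>\sup_{\mathcal K}\Xi_1-t\eps/4$ we have $\Xi-\Xi_1\le t\eps/2$, and so
\begin{equation}\label{norming}
\|Lu_a\|\le L^{\alpha_a}u_a+\eps/2\quad\text{for all }a.
\end{equation}
Let $\alpha_*$ exceed $1/\eps$ and all $\alpha_a$. Apply the first paragraph to the finite dimensional set of values of $(T,(L^\alpha)_{\alpha\le\alpha_*},\Xi_1)$. It gives an arbitrarily small linear perturbation of $\Xi_1$ on whose thin slices $T$ and these $L^\alpha$ vary by at most $\eps/4$. If the perturbation is small, \eqref{norming} holds on these slices too. This proves (1), and (2) follows by approximating $u/|u|$ by some $u_a$. The perturbed function has the required form because it involves finitely many coordinates.
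\end{proof}

\section{Regularity Defect}

We use a one sided version of the regularity defect of \cite{LPT,PS}. Put $\eps_i=2^{-i}$.

\begin{definition}
A \emph{test of level} $i\ge1$ consists of $T_i\in\cT$, a nonempty set $\cS_i\subset L(\R^m,Y)$ of operators of norm at most $3/2$, and a number $\rho_i>0$. Given a test, define
\begin{align*}
h_i^\alpha(u)&=\sup\{L^\alpha u:L\in\cS_i\},\\
\psi_i(L)&=\sup\{L^\alpha u-h_i^\alpha(u):\alpha\ge1,\ |u|\le1\},\\
\reg_i(x,t)&=t^{-1}\sup\{f^\alpha(y+T_iu)-f^\alpha(y)-h_i^\alpha(u):\alpha\ge1,\ |y-x|\le t,\ |u|\le t\},\\
\Delta_i(x,t)&=\sup\{(\reg_i(x,t')-\eps_i)_+:t<t'\le\rho_i\}.
\end{align*}
The last supremum is zero if $t\ge\rho_i$. We write $\Delta_i(x)=\Delta_i(x,0)$.
\end{definition}

Intuitively, $\psi_i$ measures how far a derivative exceeds the bounds set by $\cS_i$, and $\reg_i$ does the same for increments of $f$ near $x$. The functions $\reg_i$, $\Delta_i$ and $\psi_i(f'(x;T))$ take values in $[0,3]$. Also
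\begin{equation}\label{reglip}
|\reg_i(x,t)-\reg_i(x',t)|\le2|x-x'|/t,
\end{equation}
so $\Delta_i$ is lower semicontinuous in $x$.

\begin{lemma}\label{segments}
Suppose $T\in\cT$, $|T-T_i|\le\eps_i/4$ and $\reg_i(x,t)>\eps_i$. Then there is $y$ with $|y-x|\le t$ and the following property. If $Az=a+rB_Tz$, with $a\in\R^n$ and $r>0$, and if $|Az_1-y|\le\eps_it/16$, then
\[\int_{B(z_1,2t/r)}\psi_i(f'(Az;T))\dd\nu(z)\ge\frac{\eps_i}2\,\nu\Bigl(B\Bigl(z_1,\frac{\eps_it}{24r}\Bigr)\Bigr).\]
\end{lemma}

\begin{proof}
Choose $\alpha,y,u$ witnessing $\reg_i(x,t)>\eps_i$. For $z$ in the smaller ball we have $|Az-y|\le\eps_it/8$. Hence, for $\nu$ almost every such $z$,
\[\frac{\eps_it}2<f^\alpha(Az+Tu)-f^\alpha(Az)-h_i^\alpha(u)\le t\int_0^1\psi_i\bigl(f'(A(z+\tau u/r);T)\bigr)\dd\tau.\]
Integrate over the smaller ball and use invariance of $\nu$ under translations from $\R^m$.
\end{proof}

\section{Integral Estimates}\label{secintegral}

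In this section we are given $T_0\in\cT$, $\beta\ge1$, $0\le\lambda_0<1$, and a rational $0<\kappa<1$ such that $\cT$ contains all rational $T$ with $|T-T_0|\le3\kappa$. We are also given a minor $D(L)=\det(PLJ)$, where $P\colon Y\to\R^k$ selects $k$ coordinates and $J\colon\R^k\to\R^m$ is a coordinate inclusion. If $k=0$ then $D=1$.

An \emph{energy} with $j\ge0$ tests is a function on $\Omega$ of the form
\begin{equation}\label{energy}
E(x,T)=\Lambda(L)+\Theta(T)-\beta(c(x)-\lambda_0)_++\sum_{i=1}^j\bigl(b_i\psi_i(L)-\sigma_i\Delta_i(x)\bigr),
\end{equation}
where $L=f'(x;T)$, $0<\sigma_i\le b_i\le4^{-i}$, and
\[\Lambda(L)=D(L)+\tr(RL),\qquad\Theta(T)=\langle S,T\rangle-\beta|T-T_0|^2\]
for an admissible $R\colon Y\to\R^m$ and $S\in L(\R^m,\R^n)$. Energies are bounded and Borel. The main estimate says that, when we bound $\esssup E$ from below, defects at scales much smaller than that of the chart may be ignored.

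\begin{proposition}\label{compare}
There are numbers $\sigma(i,b)\in(0,b]$ such that the following holds for every energy with $j\ge1$ tests and $\sigma_i=\sigma(i,b_i)$. Let $\eta>0$, and let $T\in\cT$ satisfy $|T-T_0|\le2\kappa$ and $|T-T_i|\le\eps_i/4$ for $1\le i\le j$. Then there is $\theta>0$, independent of $\rho_1,\dots,\rho_j$, such that
\begin{multline*}
\esssup E\ge\int_Q\Bigl(\Lambda(f'(Az;T))-\sum_{i=1}^j\sigma_i\Delta_i(Az,\theta r)\Bigr)\dd\nu(z)\\
+\Theta(T)-\beta(\lambda-\lambda_0)-\eta
\end{multline*}
whenever $A$ is a chart with direction $T$ and scale $r\le\theta$, $\lambda\ge\lambda_0$, and $\int_Q(c\circ A-\lambda)_+\dd\nu\le\theta$.
\end{proposition}

\subsection{The Doubling Case}

Let $Z_i$ be the set of $z\in Q$ such that $\reg_i(Az,t)>\eps_i$ for some $t\le\theta r$. Suppose $z\in Z_i$ and $\dist(z,\partial Q)>4\theta$. Apply Lemma \ref{segments} with $x=Az$ and $z_1=A^{-1}y$. We have $B(z_1,2t/r)\subset B(z,4t/r)\subset Q$. As $\nu$ is doubling, the average of $\psi_i(f'(A\,\cdot\,;T))$ over $B(z,4t/r)$ is at least a positive constant depending only on $i$ and $\nu$. The weak type inequality for the maximal operator \cite[Theorem 2.2]{Hei} gives
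\[\nu(Z_i)\le C_i\int_Q\psi_i(f'(Az;T))\dd\nu(z)+\nu\{z\in Q:\dist(z,\partial Q)\le4\theta\},\]
where $C_i\ge1$ depends only on $i$ and $\nu$. The last term tends to zero with $\theta$. Put $\sigma(i,b)=b/(3C_i)$. The proposition now follows from $\esssup E\ge\int_QE(Az,T)\dd\nu(z)$, from $\Delta_i(Az)\le\Delta_i(Az,\theta r)+3\cdot1_{Z_i}(z)$, and from
\begin{equation}\label{costsplit}
(c-\lambda_0)_+\le\lambda-\lambda_0+(c-\lambda)_+.
\end{equation}

\subsection{The Endpoint Case}

Here we regard $Q$ as $[0,1]^m$ and write $|C|$ for the Lebesgue measure of $C\subset\R^m$. A \emph{deformation} is a map $w\colon Q\to\R^n$ which vanishes on $\partial Q$, has $(\kappa/n)$-Lipschitz coordinates, and is piecewise affine with finitely many pieces, all with rational coefficients. Put $\varphi_w=A+rw$.

On each piece $|w'|\le\kappa$, and $\varphi_w$ agrees with a chart with direction $T+w'\in\cT$. So, almost everywhere, $L_w=f'(\varphi_w;T+w')$ exists and $E(\varphi_w,T+w')\le\esssup E$. Define the gain and the loss by
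\[\Gamma_w=\sum_{i=1}^jb_i\psi_i(L_w)\in[0,1],\qquad\Upsilon_w=\beta|w'|^2+\beta(c\circ\varphi_w-\lambda)_+\in[0,2\beta].\]
By Lemma \ref{minors}(1), applied to $r^{-1}(Pf,Rf)\circ\varphi_w$, the integral of $\Lambda(L_w)$ does not depend on $w$. Using also $\int_Qw'=0$ and \eqref{costsplit}, we obtain
\begin{multline}\label{deformed}
\esssup E\ge\int_Q\Lambda(f'(Au;T))\dd u+\Theta(T)-\beta(\lambda-\lambda_0)\\
+\int_Q\Bigl(\Gamma_w-\Upsilon_w-\sum_{i=1}^j\sigma_i\Delta_i(\varphi_w)\Bigr).
\end{multline}
We will choose $w$ to nearly maximize $I(w)=\int_Q(\Gamma_w-2\Upsilon_w)$. First we show that a defect allows $I$ to be increased.

\begin{lemma}\label{improve}
For $1\le i\le j$ there are $K_i\ge2$ and $0<\gamma_i<1$, depending only on $i,b_i,n,\beta,\kappa$, such that the following holds if $r$ is small enough in terms of these data and $T$. Suppose $w$ is a deformation, $C=u_0+(-K_i\tau,K_i\tau)^m\subset Q$, and
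\[\reg_i(\varphi_w(u_0),\tau r)>\eps_i,\qquad\int_C(\Gamma_w+\Upsilon_w)\le\gamma_i|C|.\]
Then some deformation $\widetilde w$ agrees with $w$ outside $C$ and has $I(\widetilde w)\ge I(w)+\gamma_i|C|$.
\end{lemma}

\begin{proof}
We will choose a large integer $q\ge n/\kappa$, then a large integer $M$, and then a small $\gamma_i$. Put $K_i=2^{q+4}$ and
\[\chi(v)=\frac1q\sum_{l=2}^{q+1}\min\{1,(2-2^{-l}|v|_\infty)_+\}\qquad(v\in\R^m).\]
Then $\chi=1$ for $|v|_\infty\le4$ and $\chi=0$ for $|v|_\infty\ge2^{q+2}$. The gradients of the summands have essentially disjoint supports. Hence $\Lip(\chi)\le1/(4q)$ and, because $m\le2$, $\int|\chi'|^2\le16/q$.

Let $\delta\in[\tau,3\tau)$ be a power of $1/3$. Let $y$ be given by Lemma \ref{segments} for $x=\varphi_w(u_0)$ and $t=\tau r$. Choose $u_1\in\Q^m$, $v_1\in\Q^n$ and $\zeta\in\frac1M\Z^n$ such that each of
\[u_1-u_0,\qquad v_1-w(u_0),\qquad\delta\zeta-(y-\varphi_w(u_0))/r\]
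has length at most $n\delta/M$, and $a_1=Au_1+rv_1$ belongs to $\frac{r\delta}M\Z^n$. Let $C'=u_1+[-2^{q+2}\delta,2^{q+2}\delta]^m$. If $M\ge n$ then $|\zeta|\le2$, and $C$ contains the $\delta$-neighbourhood of $C'$ in the norm $|\cdot|_\infty$.

On $C'$ define
\[\widetilde w(u)=v_1+\delta\chi((u-u_1)/\delta)\zeta.\]
On $C\setminus C'$ define $\widetilde w-v_1$ by truncating each coordinate of $w-v_1$ at the levels $\pm(\kappa/n)\dist_\infty(u,C')$. Outside $C$ put $\widetilde w=w$.

We have $\Lip(w)\le1$ and $\int_C|w'|^2\le\gamma_i|C|$. By scaling and the Arzel\`a--Ascoli theorem, $|w-w(u_0)|\le\delta/M$ on $C$ if $\gamma_i$ is small enough in terms of $q$ and $M$. The truncation is then inactive where $\dist_\infty(u,C')\ge2n^2\delta/(\kappa M)$. So, for large $M$, $\widetilde w$ is a deformation. Outside $C'$ it differs from $w$ only on a layer of measure at most $C_1\delta^m/M$, where $C_1$ depends only on $q,n,\kappa$.

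On $B(u_0,2\tau)$ the map $\widetilde w$ is constant, and $|\varphi_{\widetilde w}(u_0)-y|\le2nr\delta/M\le\eps_i\tau r/16$ for large $M$. Lemma \ref{segments} gives $\int_C\Gamma_{\widetilde w}\ge c_0\delta^m$, where $c_0>0$ depends only on $i$ and $b_i$.

We next estimate the loss on $C'$. First, $\int_{C'}|\widetilde w'|^2\le64\delta^m/q$. Second, there is $u_2\in C$ with $c(\varphi_w(u_2))\le\lambda+\gamma_i$, and $|a_1-\varphi_w(u_2)|/(r\delta)$ is bounded in terms of $q$ and $n$. Further,
\[\varphi_{\widetilde w}(u_1+\delta v)=a_1+r\delta(Tv+\chi(v)\zeta)\qquad(|v|_\infty\le2^{q+2}).\]
The affine pieces of $Tv+\chi(v)\zeta$ have rational coefficients and linear parts in $\cT$, and they come from a finite list determined by $T,q,M$. Apply Lemma \ref{cheap} to each of them, with $x=\varphi_w(u_2)$, scale $r\delta$, and a suitable multiple of $M$. For small $r$ it gives $\int_{C'}(c\circ\varphi_{\widetilde w}-\lambda)_+\le2\gamma_i|C|$. Altogether,
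\[I(\widetilde w)-I(w)\ge c_0\delta^m-\gamma_i|C|-2\beta\Bigl(\frac{64\delta^m}q+\frac{2C_1\delta^m}M+2\gamma_i|C|\Bigr).\]
Since $|C|\le(2K_i\delta)^m$, the right side is at least $\gamma_i|C|$ for suitable $q$, $M$ and $\gamma_i$, chosen in that order.
\end{proof}

We now finish the proof of Proposition \ref{compare}, with
\[\sigma(i,b_i)=\min\{b_i,2^{-i}\gamma_i/225\}.\]
It suffices to assume $\eta<1$ and obtain the error $4\eta$. Put $K=\max_iK_i$, $t_l=(\eta/(3K))^l$ and $l_0=\lceil2/\eta\rceil$. Take $\theta\le\min\{t_{l_0},\eta/(2\beta)\}$ so small that Lemma \ref{improve} applies for all $i\le j$ and $r\le\theta$.

Since $I(0)\ge-2\beta\theta$, the numbers $I_l=\sup\{I(w):\|w\|_\infty\le3Kt_l\}$ form a nonincreasing sequence in $[-\eta,1]$. Hence $I_l-I_{l+1}\le\eta$ for some $1\le l\le l_0$. Write $t=t_l\ge\theta$ and choose a deformation $w$ with
\[\|w\|_\infty\le3Kt_{l+1}=\eta t,\qquad I(w)\ge I_l-2\eta\ge-3\eta.\]

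Let $Z_i$ be the set of $u\in Q$ such that $\reg_i(\varphi_w(u),\tau r)>\eps_i$ for some $\tau\le t$. The points within $Kt$ of $\partial Q$ have measure at most $2\eta$. To every other $u\in Z_i$ assign such a $\tau$ and the cube $u+(-K_i\tau,K_i\tau)^m$. By the $5r$ covering lemma, a disjoint family of these cubes has total measure at least $(|Z_i|-2\eta)/25$.

The cubes in this family which violate the integral hypothesis of Lemma \ref{improve} have total measure at most $\gamma_i^{-1}\int_Q(\Gamma_w+\Upsilon_w)$. In any finite number of the other cubes we may apply the lemma simultaneously. By the Lipschitz bounds this changes $w$ by at most $2Kt$, so the resulting deformation has $I\le I_l$. Hence the other cubes have total measure at most $2\eta/\gamma_i$. Consequently
\[|Z_i|\le\frac{25}{\gamma_i}\Bigl(\int_Q(\Gamma_w+\Upsilon_w)+3\eta\Bigr),\]
and the choice of $\sigma_i$ gives
\begin{equation}\label{paid}
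\int_Q(\Gamma_w-\Upsilon_w)-3\sum_{i=1}^j\sigma_i|Z_i|\ge\frac23I(w)-\eta\ge-3\eta.
\end{equation}
For $u\notin Z_i$, \eqref{reglip} and $\|w\|_\infty\le\eta t$ show that $\Delta_i(\varphi_w(u))\le\Delta_i(Au,\theta r)+2\eta$. On $Z_i$ we use $\Delta_i\le3$. As $\sum_i\sigma_i\le1/3$, inserting these bounds and \eqref{paid} into \eqref{deformed} completes the proof. \qed

\section{Construction of the Point}

Let $k\le m$ be the largest integer for which
\[\{(x,T)\in\Omega:c(x)<1,\ \rank f'(x;T)\ge k\}\]
is not negligible. The value $0$ qualifies, by Lemma \ref{cheap} with $x=a=0$. There are countably many directions and minors, and the coordinates of $Y$ come in opposite pairs. So we can fix $T_0\in\cT$, $0\le\lambda_0<1$ and a minor $D(L)=\det(PLJ)$ of order $k$ such that
\[\{(x,T_0)\in\Omega:c(x)\le\lambda_0,\ D(f'(x;T_0))>0\}\]
is not negligible. Choose $\kappa$ as in Section \ref{secintegral} with $\lambda_0+\kappa<1$. Choose $\beta\ge1$ such that $\beta\kappa^2\ge|D(L)|$ whenever $\|L\|\le3/2$.

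Let $E_0$ be the energy with no tests and $R_0=0$, $S_0=0$. Then $e_0=\esssup E_0>0$. Put $\delta_0=e_0/2$ and $\Omega_0=\{E_0>e_0-\delta_0\}$. On $\Omega_0$,
\begin{equation}\label{initial}
D(f'(x;T))>\delta_0,\qquad|T-T_0|\le\kappa,\qquad c(x)\le\lambda_0+\kappa.
\end{equation}

We now construct energies $E_j$ and numbers $\delta_j>0$. The energy $E_j$ has linear parts $R_j,S_j$, keeps the tests and weights of $E_{j-1}$, and has one new test. We write $\Lambda_j,\Theta_j$ for its first two terms, and put
\[e_j=\esssup E_j,\qquad\Omega_j=\{E_j>e_j-\delta_j\}.\]
At each stage we remove a negligible set from $\Omega$, without changing notation.

Suppose $E_{j-1}$ and $\delta_{j-1}$ are given. The Borel map
\[(x,T)\mapsto(T,f'(x;T),E_{j-1}(x,T))\]
takes values in a space with a countable base. Remove from $\Omega$ all negligible preimages of basic open sets. Now every nonempty preimage of an open set is non-negligible. Apply Lemma \ref{slices} to the range of this map, with $\eps=\eps_j/8$. Put
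\[R_j=R_{j-1}+R,\quad S_j=S_{j-1}+S,\quad E'=E_{j-1}+\tr(Rf'(x;T))+\langle S,T\rangle.\]
We may require $\|R\|+|S|\le2^{-j-1}\delta_0$, $|E'-E_{j-1}|\le\delta_{j-1}/4$ and $\xi\le\delta_{j-1}/2$. By the removal just made, $e'=\sup E'$ equals $\esssup E'$. The slice $\Omega_j'=\{E'>e'-\xi\}$ is therefore contained in $\Omega_{j-1}$.

Let $T_j$ be any direction occurring in $\Omega_j'$, and put
\begin{gather*}
\cS_j=\{f'(x;T):(x,T)\in\Omega_j'\},\qquad b_j=\min\{4^{-j},\xi/6\},\\
\sigma_j=\sigma(j,b_j),\qquad\delta_j=\min\{\xi/4,\sigma_j\eps_j/2\}.
\end{gather*}
Notice that $\psi_j$ vanishes on $\cS_j$. To define $E_j=E'+b_j\psi_j-\sigma_j\Delta_j$, it remains to choose $\rho_j$.

\begin{lemma}\label{rho}
For a suitable $\rho_j>0$ we have $\Omega_j\subset\Omega_j'$, and $\Delta_j(x)\le\eps_j$ for all $(x,T)\in\Omega_j$.
\end{lemma}

\begin{proof}
Outside $\Omega_j'$ we have $E_j\le e'-\xi/2\le e'-2\delta_j$, while on $\Omega_j'$ we have $E_j\le e'-\sigma_j\Delta_j$. So it suffices to arrange $e_j\ge e'-\delta_j$.

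Let $\eta=\delta_j/4$. For some $\lambda\ge\lambda_0$ the set
\[\Sigma=\{(x,T)\in\Omega:E'(x,T)>e'-\eta,\ \lambda-\eta/\beta\le\max\{c(x),\lambda_0\}\le\lambda\}\]
is not negligible. By induction, $\Sigma\subset\Omega_i'$ for $1\le i\le j$. Hence the terms $\psi_i$ vanish on $\Sigma$, and there
\begin{equation}\label{onsigma}
\Lambda_j(f'(x;T))-\sum_{i<j}\sigma_i\Delta_i(x)+\Theta_j(T)-\beta(\lambda-\lambda_0)>e'-2\eta.
\end{equation}
Take $T$ and charts $A_l$, with scales $r_l$, from Lemma \ref{density}. Since $T$ occurs in $\Sigma$, we have $|T-T_0|\le\kappa$ and $|T-T_i|\le\eps_i/8$ for $1\le i\le j$. Let $\theta$ be given by Proposition \ref{compare}; it does not depend on $\rho_j$.

Fix $l$ so large that $r_l\le\theta$, that $\int_Q(c\circ A_l-\lambda)_+\dd\nu\le\theta$, and that the left side of \eqref{onsigma}, evaluated at $x=A_lz$, has integral at least $e'-3\eta$ over $Q$. Put $\rho_j=\theta r_l$. Then $\Delta_j(\cdot,\theta r_l)=0$, and Proposition \ref{compare} gives $e_j\ge e'-4\eta$.
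\end{proof}

This completes the induction. The sets $\Omega_j'$ and $\cS_j$ decrease and $\delta_j\to0$. Also $R_j\to R_\infty$ and $S_j\to S_\infty$ in norm, with $\|R_\infty\|\le\delta_0/2$. Let $\Lambda_\infty$ and $\Theta_\infty$ be the corresponding functions.

Choose $(x_l,\widehat T_l)\in\Omega_l$ and put $L_l=f'(x_l;\widehat T_l)$. By Lemma \ref{slices}(1), $\widehat T_l\to T_\infty$ and $L_l\to L_\infty$ for some $T_\infty$ and $L_\infty$. By \eqref{initial}, along a subsequence, $x_l\to x_\infty\in N$ and $\max\{c(x_l),\lambda_0\}\to\lambda_\infty<1$. Using lower semicontinuity of $\Delta_j$, we have for all $j\ge1$
\begin{equation}\label{limits}
D(L_\infty)\ge\delta_0,\quad|T_\infty-T_0|\le\kappa,\quad|T_\infty-T_j|\le\eps_j/8,\quad\Delta_j(x_\infty)\le\eps_j.
\end{equation}

Let $\widetilde E_j$ be the energy with linear parts $R_\infty,S_\infty$ and the first $j$ tests. As $l\to\infty$ we have $\widetilde E_j\le E_l+4^{-j}+o(1)$ uniformly. Moreover $e_l<E_l(x_l,\widehat T_l)+\delta_l$, and $\psi_i(L_l)=0$ for $i\le l$. Passing to the limit gives
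\begin{equation}\label{maximal}
\esssup\widetilde E_j\le\Lambda_\infty(L_\infty)+\Theta_\infty(T_\infty)-\beta(\lambda_\infty-\lambda_0)-\sum_{i=1}^j\sigma_i\Delta_i(x_\infty)+4^{-j}.
\end{equation}

\begin{lemma}\label{regular}
The point $x_\infty$ has the following properties.
\begin{enumerate}[(1)]
\item For admissible $R$, we have $R(f(y+T_\infty u)-f(y)-L_\infty u)=o(|y-x_\infty|+|u|)$. In setting (R) this holds with $R$ omitted.
\item There is a seminorm $p$ on $\R^m$ such that
\[\|f(y+T_\infty u)-f(y)\|=p(u)+o(|y-x_\infty|+|u|).\]
\item If charts $A_l$ with scales $r_l$ approach $x_\infty$, then $\int_Q(c\circ A_l-\lambda_\infty)_+\dd\nu\to0$ and, for each $i\ge1$ and $\theta>0$,
\[\limsup_{l\to\infty}\,\sup_{z\in Q}\Delta_i(A_lz,\theta r_l)\le\Delta_i(x_\infty).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $|y-x_\infty|,|u|\le t\le\rho_j$. By \eqref{limits}, $\reg_j(x_\infty,t)\le2\eps_j$. Applying this to a coordinate and its opposite, and replacing $T_j$ by $T_\infty$, gives
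\begin{equation}\label{sandwich}
\inf_{L\in\cS_j}L^\alpha u-3\eps_jt\le f^\alpha(y+T_\infty u)-f^\alpha(y)\le\sup_{L\in\cS_j}L^\alpha u+3\eps_jt.
\end{equation}
Together with Lemma \ref{slices}(1), this proves (1) for each coordinate, uniformly in setting (R). In setting (M), dominated convergence extends it to admissible $R$.

The seminorms $p_j(u)=\sup_{L\in\cS_j}\|Lu\|$ decrease to a seminorm $p$, uniformly on the unit ball. By \eqref{sandwich} and Lemma \ref{slices}(2), $\|f(y+T_\infty u)-f(y)\|$ is within $4\eps_jt$ of $p_j(u)$. This proves (2).

For the first claim of (3), apply Lemma \ref{cheap} at a point $x_{l'}$ of the chosen subsequence with $l'\ge l$ and $|x_{l'}-x_\infty|\le r_l$. For the second, let $z\in Q$ and $\theta r_l<t\le\rho_i$. If $t\ge\sqrt{r_l}$, then \eqref{reglip} gives
\[\reg_i(A_lz,t)\le\reg_i(x_\infty,t)+O(\sqrt{r_l}).\]
Suppose $t<\sqrt{r_l}$. There is $C\ge1$, independent of $l,z,t$, with $B(A_lz,t)\subset B(x_\infty,Ct)$. Fix $j\ge i$ such that $3C\eps_j\le\eps_i/2$. For large $l$ we have $Ct\le\rho_j$. Then \eqref{sandwich} and $\cS_j\subset\cS_i$ give $\reg_i(A_lz,t)\le3C\eps_j+\eps_i/8\le\eps_i$.
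\end{proof}

\section{Maximality Implies Differentiability}

We first extract the first order condition contained in \eqref{maximal}.

\begin{proposition}\label{projection}
There is an admissible $R_*\colon Y\to\R^k$ such that $R_*f$ is differentiable at $x_\infty$ and $R_*L_\infty J$ is invertible.
\end{proposition}

\begin{proof}
There is nothing to prove if $k=0$. Otherwise let $\Pi=(P,R_\infty)\colon Y\to\R^k\times\R^m$. Then $\Lambda_\infty(L)=\Phi(\Pi L)$, where $\Phi(X_1,X_2)=\det(X_1J)+\tr X_2$ is a linear combination of minors. Let $\Psi$ be a blow-up of $\Pi f$ at $x_\infty$, and let $G=(G_1,G_2)$ be its derivative at any point where this exists. By Lemma \ref{regular}(1), $GT_\infty=\Pi L_\infty$.

Let $j$ be so large that $\eps_j/8\le\kappa$, and let $T$ be rational with $|T-T_\infty|<\eps_j/8$. By \eqref{limits}, $T\in\cT$ and Proposition \ref{compare} applies to $\widetilde E_j$ and $T$. Given $\eta>0$, use it with $\lambda=\lambda_\infty$ and the charts from Lemma \ref{blowup}. Letting $l\to\infty$ and using Lemma \ref{regular}(3), we get
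\[\esssup\widetilde E_j\ge\Phi(GT)+\Theta_\infty(T)-\beta(\lambda_\infty-\lambda_0)-\sum_{i=1}^j\sigma_i\Delta_i(x_\infty)-2\eta.\]
Comparing with \eqref{maximal} and letting $\eta\to0$ yields
\[\Phi(GT)+\Theta_\infty(T)\le\Phi(GT_\infty)+\Theta_\infty(T_\infty)+4^{-j}.\]
By continuity this holds for all $T$ with $|T-T_\infty|\le2^{-j-3}$. Since $j$ is arbitrarily large, the polynomial on the left has derivative zero at $T_\infty$. That is,
\[\tr\bigl((J\adj(PL_\infty J)G_1+G_2)S\bigr)=-\Theta_\infty'(T_\infty)S\quad\text{for all }S\in L(\R^m,\R^n).\]
This determines the matrix $J\adj(PL_\infty J)G_1+G_2$, independently of $\Psi$ and of the point at which it was differentiated.

Put $R'=J\adj(PL_\infty J)P+R_\infty$. We have shown that all blow-ups of $R'f$ at $x_\infty$ equal one linear map, so $R'f$ is differentiable at $x_\infty$. Let $R_*=J^\top R'$. Then
\[R_*L_\infty J=D(L_\infty)\,\mathrm{Id}+J^\top R_\infty L_\infty J,\]
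which is invertible because $D(L_\infty)\ge\delta_0$ and $\|R_\infty L_\infty\|\le3\delta_0/4$.
\end{proof}

Write $G_*=(R_*f)'(x_\infty)$ and $W=\ker G_*$. Lemma \ref{regular}(1) gives $G_*T_\infty=R_*L_\infty$, so
\begin{equation}\label{splitting}
\R^n=T_\infty J(\R^k)\oplus W,
\end{equation}
and $T_\infty J$ is injective.

\begin{proposition}\label{kernel}
Suppose $k<m$, or $f$ has rank at most $m$. Then, for $w\in W$,
\[\|f(y+w)-f(y)\|=o(|y-x_\infty|+|w|).\]
\end{proposition}

\begin{proof}
If not, there are $\eps>0$, $t_l\downarrow0$, coordinates $\alpha_l$, and convergent sequences $y_l\to y$ in $\R^n$ and $w_l\to w$ in $W$, such that
\[f^{\alpha_l}(x_\infty+t_l(y_l+w_l))-f^{\alpha_l}(x_\infty+t_ly_l)\ge\eps t_l.\]
After passing to a subsequence, the maps $g_l=(R_*f,f^{\alpha_l})$ have a blow-up $\Psi=(G_*,\phi)$ at $x_\infty$ along $t_l$, and $\phi(y+w)>\phi(y)$. So the derivative of $\phi$ in the direction $w\in\ker G_*$ is nonzero on a set of positive measure. There $\Psi'$ has rank $k+1$.

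If $k=m$ then $f$ has rank at most $m$, so the minors of $g_l'$ of order $m+1$ vanish almost everywhere. By Lemma \ref{minors}(2) so do those of $\Psi'$, a contradiction.

If $k<m$, fix a value $G$ of $\Psi'$ of rank $k+1\le m$. For some minor $\Phi$ of order $k+1$, the polynomial $T\mapsto\Phi(GT)$ is not identically zero. Hence $\Phi(GT)\ne0$ for some $T\in\cT$. Lemma \ref{blowup} gives charts $A_l$ approaching $x_\infty$ such that
\[\liminf_{l\to\infty}\nu\{z\in Q:\rank f'(A_lz;T)\ge k+1\}>0.\]
On the other hand $\nu\{z\in Q:c(A_lz)=1\}\to0$, by Lemma \ref{regular}(3) and $\lambda_\infty<1$. This contradicts the maximality of $k$.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The set $N$ has the required size by Lemma \ref{minkowski}. Put $x=x_\infty\in N$.

Suppose first that $k<m$ or that $f$ has rank at most $m$. Given $v,v'\in\R^n$, use \eqref{splitting} to write $v-v'=T_\infty Ju+w$, where $u$ and $w\in W$ depend linearly on $v-v'$. By Proposition \ref{kernel},
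\[f(x+v)-f(x+v')=f(x+v'+T_\infty Ju)-f(x+v')+o(|v|+|v'|).\]
By Lemma \ref{regular}(2) the norm of this vector is $p(Ju)+o(|v|+|v'|)$, so $f$ is metrically differentiable at $x$. In setting (R), Lemma \ref{regular}(1) shows that the vector is $L_\infty Ju+o(|v|+|v'|)$, so $f$ is Fr\'echet differentiable at $x$. This proves (1).

For (2) we use setting (R) with $Y=\R^d$. If $f$ is differentiable at $x$, then all minors of $f'$ have mean values at $x$ by Lemma \ref{minors}(2). In view of the previous paragraph, we may assume for the remaining claims that $k=m$. Then $R_*L_\infty$ is invertible.

Suppose the minors of order $m+1$ have mean values at $x$. Let $\Psi$ be a blow-up of $f$ at $x$. At almost every point, $G=\Psi'$ satisfies $GT_\infty=L_\infty$ and $R_*G=G_*$, and by Lemma \ref{minors}(2) its minors of order $m+1$ equal these mean values. At most one matrix has these properties. Indeed, suppose $G$ and $\widetilde G$ both do, and let $u_1,\dots,u_m$ be a basis of $\R^m$. For every $v\in\R^n$,
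\[L_\infty u_1\wedge\dots\wedge L_\infty u_m\wedge(G-\widetilde G)v=0.\]
So $(G-\widetilde G)v$ lies in the range of $L_\infty$, on which $R_*$ is injective. As $R_*(G-\widetilde G)=0$, we get $G=\widetilde G$. Thus all blow-ups equal one linear map, and $f$ is differentiable at $x$.

Finally, make no assumption on the minors and write $v=T_\infty u+w$ with $w\in W$. By Lemma \ref{regular}(1),
\[f(x+v)=f(x)+L_\infty u+(f(x+w)-f(x))+o(|v|).\]
Let $\pi=\mathrm{Id}-L_\infty(R_*L_\infty)^{-1}R_*$, a projection onto the $d-m$ dimensional space $\ker R_*$. Since $R_*(f(x+w)-f(x))=o(|w|)$, the required expansion holds with $Gv=L_\infty u$ and $\gamma(v)=\pi(f(x+w)-f(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnull}]
Apply Theorem \ref{thmmain} with $m=n-1$ and $s=n-1/2$. A continuous function has a mean value at every point, which gives (1). If $\mathcal H^n(f(\R^n))=0$ and $\phi$ is a Lipschitz map into $\R^n$, then $\phi\circ f$ has Lebesgue null image. By the area formula its Jacobian vanishes almost everywhere. So $f$ has rank at most $n-1$, which gives (2).
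\end{proof}

For some targets the rank hypothesis is automatic. Below, $N$ is the set from Theorem \ref{thmmain}.

\begin{corollary}\label{cordim}
Suppose a metric space $Y$ has topological dimension at most $m$, or is purely $(m+1)$-unrectifiable. Then every Lipschitz map $f\colon\R^n\to Y$ is metrically differentiable at a point of $N$.
\end{corollary}

\begin{proof}
Suppose $\phi\colon Y\to\R^{m+1}$ is Lipschitz and $(\phi\circ f)'(x)$ has rank $m+1$. On a suitable small closed $m+1$ dimensional disc $B$ centred at $x$, the map $\phi\circ f$ has nonzero degree at $\phi(f(x))$. Hence $\phi(f(B))$ has nonempty interior, and $\mathcal H^{m+1}(f(B))>0$. Also, every continuous map on $f(B)$ uniformly close to $\phi$ attains the value $\phi(f(x))$. This is impossible for a compact metric space of dimension at most $m$ \cite[Theorem VI 1]{HW}. So under either hypothesis $f$ has rank at most $m$.
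\end{proof}

\begin{corollary}\label{corcarnot}
Let $\mathbb G$ be a Carnot group whose horizontal layer contains no abelian subalgebra of dimension $m+1$, for instance the Heisenberg group $\mathbb H^m$. Then every Lipschitz map $f\colon\R^n\to\mathbb G$ is Pansu differentiable at a point of $N$.
\end{corollary}

\begin{proof}
Let $\pi$ be the projection of $\mathbb G$ onto its horizontal layer. By Pansu's theorem, the range of $(\pi\circ f)'$ is almost everywhere an abelian subalgebra. So $\pi\circ f$ has rank at most $m$, and it has a derivative $G$ at some $x\in N$.

The maps $v\mapsto\delta_{1/t}(f(x)^{-1}f(x+tv))$, where $\delta_{1/t}$ is the dilation of $\mathbb G$, are uniformly Lipschitz. Any subsequential limit $\Psi$ as $t\downarrow0$ sends $0$ to the identity and satisfies $\pi\circ\Psi=G$. A Lipschitz curve in $\mathbb G$ is determined by its starting point and its projection, so $\Psi(v+w)=\Psi(v)\exp(Gw)$ for all $v,w$. Hence $\Psi=\exp\circ\,G$ is the only limit, and it is a homomorphism commuting with dilations.
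\end{proof}

\begin{remark}\label{finrem}
The Radon--Nikod\'ym property is necessary for the Fr\'echet differentiability statements. A Banach space without it contains a nowhere differentiable Lipschitz curve \cite[Chapter 5]{BL}, and composing this curve with a coordinate gives a nowhere differentiable map of rank at most one.

Two further limitations follow from the converse to Rademacher's theorem in equal dimensions \cite{Zah,ACP,CJ}. First, let $g\colon\R^n\to\R^n$ be Lipschitz and nowhere differentiable on a given null set. The maps $\mathrm{Id}+\eps g$ show that continuity of the Jacobian in Theorem \ref{thmnull} cannot be replaced by uniform closeness to $1$. Second, an $\mathcal H^m$ null set projects to a Lebesgue null subset of $\R^m$, so some Lipschitz map $\R^n\to\R^m$ is nowhere differentiable on it. Thus no $s<m$ is possible in Theorem \ref{thmmain}.
\end{remark}

\end{document}
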